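\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ub}{\overline{u}}
\newcommand{\e}{\epsilon}
\newcommand{\D}{{\cal D}}
\newcommand{\W}{{\cal W}}
\newcommand{\M}{{\cal M}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Sharp local wellposedness below $L^2$ for polynomial Schr\"odinger equations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Sobolev spaces of negative index in which the problem
\[u_t-i\partial_x^2u=F(u,\ub),\qquad u(0)=u_0\in H^s(\R)\]
is locally wellposed with analytic flow, for every polynomial $F$ of degree at least three without constant and linear terms. In particular, the exact ranges are:
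\begin{itemize}
\item $s>-\frac12$ for $F=u^3$, $u\ub^2$ or $\ub^3$,
\item $s\ge-\frac16$ for $F=u^4$, $u^3\ub$, $u\ub^3$ or $\ub^4$,
\item $s\ge-\frac18$ for $F=|u|^4$.
\end{itemize}
The first statement answers a question of Gr\"unrock. It cannot be obtained by iteration in the spaces $X_{s,b}$. We use norms which also limit the concentration of the space-time Fourier transform near lines through the origin and near the parabolas $\tau=\pm\xi^2/2$.
\end{abstract}

\section{Introduction and main results}

The study of the Cauchy problem
\begin{equation}\label{nls}
u_t-i\partial_x^2u=F(u,\ub),\qquad u(0)=u_0\in H^s(\R)
\end{equation}
for negative $s$ goes back to Kenig, Ponce and Vega \cite{KPV96}. With Bourgain's Fourier restriction norm method \cite{B93} they solved it for $F=u^2$ and $F=\ub^2$ if $s>-\frac34$, and for $F=|u|^2$ if $s>-\frac14$.

For a monomial of degree $m$ the scaling exponent $s_c=\frac12-\frac2{m-1}$ is negative as long as $m\le4$. The degrees three and four were taken up by Gr\"unrock \cite{G00}. He reached $s>-\frac5{12}$ for $u^3$ and $\ub^3$, $s>-\frac25$ for $u\ub^2$, $s>-\frac18$ for $|u|^4$, and $s>-\frac16$ for the other quartic monomials. He asked whether the cubic results extend to all $s>s_c=-\frac12$.

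The quadratic monomials have since been settled. The exact ranges are $s\ge-1$ for $u^2$ (Bejenaru and Tao \cite{BT06}) and for $\ub^2$ (Kishimoto \cite{K08}), and $s\ge-\frac14$ for $|u|^2$ (Kishimoto and Tsugawa \cite{KT10}). For $F=\pm i|u|^2u$ the flow is not uniformly continuous below $L^2$ \cite{KPV01,CCT03}, but Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV24} extended it continuously to all $s>-\frac12$ by means of complete integrability.

From now on $F$ is a polynomial with complex coefficients and without constant and linear terms. One speaks of {\em norm inflation} in $H^s$ if for each $\delta>0$ there are a smooth ($H^\infty$) solution and a time $0<t<\delta$ with $\|u(0)\|_{H^s}<\delta$ and $\|u(t)\|_{H^s}>1/\delta$. Kishimoto \cite[Theorems 1.1 and 1.3]{K19} proved norm inflation in each of the following cases:
\begin{equation}\label{kish}
\begin{array}{l}
F\mbox{ contains a monomial of degree $m$, and }s<\min(0,\frac12-\frac2{m-1});\\[2pt]
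F\mbox{ contains a cubic monomial, and }s=-\frac12;\\[2pt]
F\mbox{ contains $|u|^2$, and }s<-\frac14.
\end{array}
\end{equation}
To our knowledge the gaps between these results and those of \cite{G00} have remained open. The one for $|u|^4$ is pointed out in \cite[Remark 1.2]{K19}.

In this paper we close all of them. The main difficulty is the cubic case, where the trilinear estimate in the usual spaces fails for $s<-\frac9{20}$ (Example \ref{ex41}). Write $\hat u(\xi,\tau)$ for the Fourier transform in space and time, and put
\[\jb{x}=(1+x^2)^{\frac12},\qquad \lambda=\tau+\xi^2,\qquad \|u\|_{X_{s,b}}=\|\jb{\xi}^s\jb{\lambda}^b\hat u\|_{L^2}.\]
We replace the single weight $\jb{\xi}$ by the family $\W$ of weights
\[\jb{\xi},\qquad \omega^\pm=1+\frac{|\tau\pm\xi^2/2|}{\jb{\xi}},\qquad \omega_c=1+\frac{\xi^2+|\tau+c\xi|}{|c|}\quad(c\in\R,\ |c|\ge1),\]
and define for $s<0$ the Banach space $Z_{s,b}$ by the norm
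\[\|u\|_{Z_{s,b}}=\sup_{\omega\in\W}\|\omega^s\jb{\lambda}^b\hat u\|_{L^2}.\]
Thus $X_{0,b}\subset Z_{s,b}\subset X_{s,b}$. The space $Z_{s,b}(I)$ consists of the restrictions to a time interval $I$, with the quotient norm. By $P_K$ we denote the projection onto the frequencies $\jb{\xi}<K$, and we abbreviate $F(u)=F(u,\ub)$. Our main result is the following.

\begin{theorem}\label{t1}
Let $-\frac12<s<0$, and let $F$ be a linear combination of $u^3$, $u\ub^2$, $\ub^3$, $u^2$ and $\ub^2$. Then there is $b>\frac12$ with the following properties.
\begin{itemize}
\item[i)] For $u\in Z_{s,b}$ the limit $F(u):=\lim_{K\to\infty}F(P_Ku)$ exists in $Z_{s,b-1}$.
\item[ii)] For every $R>0$ there is $T>0$ such that (\ref{nls}) has a unique solution $u\in Z_{s,b}([-T,T])\subset C([-T,T],H^s)$ whenever $\|u_0\|_{H^s}<R$.
\item[iii)] On this ball the map $u_0\mapsto u$ is real analytic and Lipschitz continuous. If $u_0\in H^\infty$, then $u$ is smooth on $[-T,T]$.
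\end{itemize}
\end{theorem}

By (\ref{kish}) the bound on $s$ is optimal as soon as a cubic term is present. The key estimate is Proposition \ref{p31}, and the proof is completed in section 4. Changing the weights of $X_{s,b}$ in order to get past the failure of a multilinear estimate is an idea we take from \cite{BT06,K08,KT10}. The supremum over directions is reminiscent of Tataru's null frame spaces \cite{Ta01}.

To state the general result, we call (\ref{nls}) {\em locally wellposed} in $H^s$ if each element of $H^s$ has a neighbourhood $B$ with the following property: for some $T>0$ the smooth solutions with data in $B\cap H^\infty$ exist on $[0,T]$, and $u_0\mapsto u$ extends to a real analytic map $B\to C([0,T],H^s)$. Negative times are covered by passing to $\ub(-t)$. We assign a number to each monomial:
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
u^2,\ \ub^2&u^3,\ u\ub^2,\ \ub^3&|u|^2&u^4,\ u^3\ub,\ u\ub^3,\ \ub^4&|u|^4&\mbox{all others}\\\hline
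-1&-\frac12&-\frac14&-\frac16&-\frac18&0
\end{array}\]
Let $s(F)$ be the largest of these numbers among the monomials occurring in $F$.

\begin{theorem}\label{t2}
Let $\deg F\ge3$ and $s<0$. Then (\ref{nls}) is locally wellposed in $H^s(\R)$ if and only if
\[s\ge s(F)\qquad\mbox{and}\qquad s>-\tfrac12 .\]
If this condition fails and $F$ does not contain $|u|^2u$, then norm inflation occurs in $H^s$.
\end{theorem}

Apart from Theorem \ref{t1} and (\ref{kish}), the proof requires the endpoints $s=s(F)$ and norm inflation for $|u|^4$ below $-\frac18$; see section 5. If $F$ contains $|u|^2u$, the theorem excludes only an analytic flow. We do not decide whether the continuous flow of \cite{HKV24} survives the addition of further monomials. At $s=-\frac16$ our estimates are scale invariant and also give a global result.

\begin{theorem}\label{t3}
Let $F$ be a linear combination of $u^4$, $u^3\ub$, $u\ub^3$ and $\ub^4$. If $u_0$ is sufficiently small in $\dot H^{-1/6}(\R)$, then (\ref{nls}) has a global solution $u\in C(\R,\dot H^{-1/6})$, and $e^{-it\partial_x^2}u(t)$ converges in $\dot H^{-1/6}$ as $t\to\pm\infty$.
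\end{theorem}

For the quartic KdV equation the corresponding theorem is due to Tao \cite{T07}, and Koch and Marzuola \cite{KM12} treated that equation in spaces of the kind used in section 5.

\section{Preparatory lemmas}

Points of the Fourier plane are written $\zeta_j=(\xi_j,\tau_j)$, with $\lambda_j=\tau_j+\xi_j^2$. Dyadic numbers are $1,2,4,\dots$, and
\[B(N,L)=\{N\le\jb{\xi}<2N,\ L\le\jb{\lambda}<2L\}.\]
A function {\em has frequency $N$} if its Fourier transform is supported in $N\le\jb{\xi}<2N$. Given signs $\e_1,\dots,\e_m$, we put $\tilde u_j=u_j$ if $\e_j=1$ and $\tilde u_j=\ub_j$ if $\e_j=-1$, as well as
\[d=\e_1+\dots+\e_m.\]
For $2\le m\le4$ the value $d=1$ corresponds to $|u|^2u$, and $d=0$ to $|u|^2$ and $|u|^4$. The Duhamel integral is denoted by $\D G(t)=\int_0^te^{i(t-t')\partial_x^2}G(t')\,dt'$.

\subsection{Linear estimates}

Fix $\psi\in C_0^\infty(\R)$ with $\psi=1$ on $[-1,1]$.

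\begin{lemma}\label{l21}
For $-\frac12<s<0$ and $\frac12<b<1$ we have
\[\|\psi(t)e^{it\partial_x^2}u_0\|_{Z_{s,b}}\lesssim\|u_0\|_{H^s},\qquad \|\psi(t)\D G\|_{Z_{s,b}}\lesssim\|G\|_{Z_{s,b-1}}.\]
\end{lemma}

Proof: Each $\omega\in\W$ is at least $1$, is $1$-Lipschitz in $\tau$, and satisfies $\omega(\xi,-\xi^2)\gtrsim\jb{\xi}$. Hence, uniformly in $\omega$,
\begin{equation}\label{wt}
\omega(\xi,\tau)^s\lesssim\jb{h}\,\omega(\xi,\tau-h)^s,\qquad \omega(\xi,\tau)^s\lesssim\jb{\lambda}\jb{\xi}^s.
\end{equation}
The second inequality gives the first claim. The Fourier transform of $\psi\D G$ is a constant multiple of
\[\int\frac{\hat\psi(\lambda-\lambda')-\hat\psi(\lambda)}{\lambda'}\,\hat G(\xi,\lambda'-\xi^2)\,d\lambda',\]
and the kernel is $O(\jb{\lambda'}^{-1}\jb{\lambda-\lambda'}^{-10}+\jb{\lambda'}^{-1}\jb{\lambda}^{-10})$. The first term contributes $O(\|G\|_{Z_{s,b-1}})$ by Minkowski's inequality and the first part of (\ref{wt}). The other one contributes $O(\|G\|_{X_{s,b-1}})$ by the second part of (\ref{wt}) and Cauchy--Schwarz in $\lambda'$, since $b>\frac12$.
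\eop

{\em Remark:} If $\deg F\le4$, then $\|F(u)\|_{H^k}\lesssim(1+\|u\|_{L^\infty}^3)\|u\|_{H^k}$ for $k\ge0$, and a similar bound holds for differences in $L^2$. By Gronwall's lemma, a solution in $C_tL^2_x\cap L^4_tL^\infty_x$ is therefore unique in this class, and it is smooth if $u_0\in H^\infty$. The class contains $X_{0,b}$ for $b>\frac12$.

\subsection{Transversality}

The $L^6$-Strichartz estimate, interpolated with the trivial $L^2$-bound, gives
\begin{equation}\label{str}
\|u\|_{L^p_{xt}}\lesssim L^{\frac12}\|u\|_{L^2_{xt}},\qquad 2\le p\le6,
\end{equation}
if $\hat u$ is supported in $|\tau+\xi^2/\rho|\lesssim L$, where $L\ge1$ and $\rho\in\{1,\pm2\}$. Next we record the computation behind the standard bilinear estimates.

\begin{lemma}\label{l22}
Let $q_1,q_2$ be real polynomials of degree at most two, $\e=\pm1$ and $\zeta\in\R^2$. The set of all $\zeta_1$ such that, with $\zeta_2=\zeta+\e\zeta_1$,
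\[|\tau_1-q_1(\xi_1)|\le\ell_1,\qquad|\tau_2-q_2(\xi_2)|\le\ell_2,\qquad|q_1'(\xi_1)-q_2'(\xi_2)|\ge D,\]
has measure at most $16\,\ell_1\ell_2/D$.
\end{lemma}

Proof: For fixed $\xi_1$ the variable $\tau_1$ is confined to an interval of length $2\min(\ell_1,\ell_2)$. On the set in question the polynomial $h(\xi_1)=q_2(\xi+\e\xi_1)-\e q_1(\xi_1)$ satisfies $|h-\tau|\le\ell_1+\ell_2$ and $|h'|\ge D$. Since $h$ has at most two intervals of monotonicity, $\xi_1$ lies in a set of measure at most $4(\ell_1+\ell_2)/D$.
\eop

\begin{lemma}\label{l23}
There is $\gamma\in(0,\frac12)$ with the following property. Let $a_0,\dots,a_3\in\{\pm1,\pm2\}$ have the sum $a\ne0$. Let $v_0,\dots,v_3\in\R$ and $R=\max|v_j|$, and assume $|\sum a_jv_j|\le\gamma R$. Then at least one of the following holds:
\begin{itemize}
\item[i)] the indices can be split into two pairs $\{i,j\}$, each with $|v_i-v_j|\ge\gamma R$;
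\item[ii)] $|\sum a_jv_j^2|\ge\gamma R^2$;
\item[iii)] there is $k$ with $a_k=a$ and $|v_k-v_j|\ge\gamma R$ for all $j\ne k$.
\end{itemize}
If all $a_j=\pm1$, the last case is excluded by parity.
\end{lemma}

Proof: Order the $v_j$, and pair the first with the third and the second with the fourth. If i) fails, three of the $v_j$ therefore lie in an interval of length $\gamma R$. Let $v$ be one of them, and let $k$ be the remaining index. Then
\[a_k(v_k-v)=-av+O(\gamma R).\]
For small $\gamma$ this forces $|v|\gtrsim R$, and then $|v_k-v|\gtrsim R$. If $a_k=a$, we have iii). Otherwise $a_kv_k=(a_k-a)v+O(\gamma R)$ gives $|v_k|\gtrsim R$, and ii) follows from
\[\sum a_jv_j^2=\sum a_jv_j(v_j-v)+O(\gamma R^2)=a_kv_k(v_k-v)+O(\gamma R^2).\]
\eop

\subsection{The spaces $U^2$ and $V^2$}

These spaces are needed only in section 5. We write $U^2$ and $V^2$ for the atomic space and the space of right continuous functions of bounded quadratic variation, adapted to $e^{it\partial_x^2}$ as in Hadac, Herr and Koch \cite{HHK09}. The following facts are taken from section 2 of that paper. Parts i) and iv) result from applying its transfer and interpolation principles to the Strichartz estimates and to the bilinear estimate \cite[Lemma 2.4]{G00}.

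\begin{lemma}\label{l24}
Let $I=[0,T)$. The following holds uniformly in $T$.
\begin{itemize}
\item[i)] $U^2\subset V^2\subset L^\infty_tL^2_x\cap L^4_tL^\infty_x\subset L^6_{xt}$. Frequency projections and multiplication by $\chi_I(t)$ are bounded on $U^2$ and $V^2$, and $\|\chi_Ie^{it\partial_x^2}u_0\|_{U^2}\le\|u_0\|_{L^2}$.
\item[ii)] For $G\in L^1(I,L^2)$ we have $\|\chi_I\D G\|_{U^2}\lesssim\sup\{|\int_I\int G\overline{v}|:\|v\|_{V^2}\le1\}$. The same is true with $U^2$ and $V^2$ exchanged.
\item[iii)] The smooth cutoff $Q_L$ to the region $|\lambda|\gtrsim L$ is bounded on $V^2$, and $\|Q_Lu\|_{L^2_{xt}}\lesssim L^{-\frac12}\|u\|_{V^2}$.
\item[iv)] If the frequency supports of $u$ and $v$ have distance at least $D$, then $\|uv\|_{L^2_{xt}}\lesssim D^{-\frac12}\|u\|_{U^2}\|v\|_{U^2}$. On the time interval $[0,1)$ and for $D\ge2$ one may replace $U^2$ by $V^2$ at the cost of a factor $\log^2D$.
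\end{itemize}
\end{lemma}

\section{Trilinear estimates on thin sets}

The weights in $\W$ come from two identities. Let $\e=\pm1$. If $(\xi,\tau)=\zeta_1+\zeta_2-\e\zeta_0$, then
\begin{equation}\label{id1}
\tau+\tfrac12\xi^2=\lambda_1+\lambda_2-\tfrac12(\xi_1-\xi_2)^2-\e\big(\tau_0+(\xi_1+\xi_2)\xi_0\big)+\tfrac12\xi_0^2.
\end{equation}
If $(\xi,\tau)=\zeta_1-\zeta_2-\e\zeta_0$, then for every $c$
\begin{equation}\label{id2}
\tau+c\xi=\lambda_1-\lambda_2+(\xi_1-\xi_2)(c-\xi_1-\xi_2)-\e(\tau_0+c\xi_0).
\end{equation}
So the product of a low frequency wave and two waves of nearly equal high frequency is concentrated near one of the parabolas $\tau=\pm\xi^2/2$, or near a line through the origin. This already gives a negative answer to the problem in \cite[section 3]{G00}.

\begin{example}\label{ex31}
The estimate $\|u_1u_2u_3\|_{L^2_{xt}}\lesssim\|u_1\|_{X_{s,b}}\|u_2\|_{X_{-s,b}}\|u_3\|_{X_{0,b}}$ fails for all $s>\frac14$ and $b\in\R$.
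\end{example}

Proof: Let $A_0=\{|\xi|\le1,\,|\lambda|\le1\}$ and $A=\{|\xi-n|\le\sqrt n,\,|\lambda|\le1\}$. By (\ref{id1}),
\begin{equation}\label{plate}
A+A\pm A_0\subset\Pi:=\{|\xi-2n|\le C\sqrt n,\ |\tau+\xi^2/2|\le Cn\},
\end{equation}
and $\Pi$ has measure $\sim n^{3/2}$. Take $\hat u_1=\chi_{A_0}$ and $\hat u_2=\hat u_3=\chi_A$. The convolution of these functions has integral $\sim n$, so its $L^2$-norm is $\gtrsim n^{1/4}$. The right hand side is $\sim n^{1/2-s}$.
\eop

The norm of $Z_{s,b}$ prevents a solution from concentrating on such sets. The next proposition shows that a cubic product inherits this property.

\begin{prop}\label{p31}
Let $m=3$, $d\ne1$ and $0<\sigma=-s<\frac12$. Let $N_j,L_j$ $(0\le j\le3)$ be dyadic, and put $N=\max N_j$. Assume that $\hat u_j$ is supported in $B(N_j,L_j)$ for $j=1,2,3$, and let $G=\tilde u_1\tilde u_2\tilde u_3$. Then
\begin{equation}\label{basic}
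\|\hat G\|_{L^2(B(N_0,L_0))}\lesssim N^{-1}L_0^{\frac12}\prod_{j=1}^3\|u_j\|_{X_{0,1/2}}.
\end{equation}
Moreover, uniformly in $\omega\in\W$ and $1\le W\le N_0$, the set $S=B(N_0,L_0)\cap\{\omega\le2W\}$ satisfies
\begin{equation}\label{key}
\|\hat G\|_{L^2(S)}\lesssim N^{2\sigma-1}W^\sigma L_0^{\frac12}\prod_{j=1}^3\|u_j\|_{Z_{s,1/2}}.
\end{equation}
\end{prop}

Proof: For $N=1$ both claims follow from (\ref{str}), so let $N\ge2$.

\medskip
1. {\em The shape of $S$.} Let $\kappa>0$ be a small absolute constant. If $W\ge\kappa N_0$, it suffices to prove (\ref{key}) with $W=N_0$ and $S=B(N_0,L_0)$. If $W<\kappa N_0$ and $S\ne\emptyset$, then $\omega$ is not the weight $\jb{\xi}$, and $|\xi|\sim N_0$ on $S$. This leaves three types of sets, for each of which we define a polynomial $q$ and a number $\ell\ge1$.
\begin{itemize}
\item[(a)] $S=B(N_0,L_0)$ and $W=N_0$. Put $q(\xi)=-\xi^2$ and $\ell=L_0$.
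\item[(b)] $\omega=\omega^\pm$ and $W<\kappa N_0$. Put $q(\xi)=\mp\xi^2/2$ and $\ell=WN_0$. Here $L_0\sim N_0^2$.
\item[(c)] $\omega=\omega_c$ and $W<\kappa N_0$. Put $q(\xi)=-c\xi$ and $\ell=W|c|$. On $S$ we have $\xi^2+|\tau+c\xi|\le2\ell$. Hence $N_0^2\lesssim\ell$, $|c|\gtrsim N_0/\kappa$ and $|\tau|\sim L_0\sim|c|N_0$.
\end{itemize}
In all three cases
\begin{equation}\label{shape}
S\subset\{|\xi|\le2N_0,\ |\tau-q(\xi)|\le4\ell\},\qquad N_0\ell\sim WL_0.
\end{equation}

\medskip
2. {\em Reduction to measure estimates.} Let $\Gamma$ be the set of all $(\zeta_0,\dots,\zeta_3)$ with
\[\zeta_0\in S,\qquad\zeta_j\in B(N_j,L_j)\quad(j=1,2,3),\qquad\zeta_0=\e_1\zeta_1+\e_2\zeta_2+\e_3\zeta_3.\]
Any three of the $\zeta_j$ serve as coordinates on $\Gamma$, and they all define the same measure. On $\Gamma$ we have
\begin{equation}\label{res}
\sum_{j=1}^3\e_j\lambda_j=\tau_0+\sum_{j=1}^3\e_j\xi_j^2.
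\end{equation}
For $E\subset\Gamma$ let $[E]$ be the least number such that
\[\int_E\prod_{j=0}^3f_j(\zeta_j)\le[E]^{\frac12}\prod_{j=0}^3L_j^{\frac12}\|f_j\|_{L^2}\qquad\mbox{for all }f_j\ge0.\]
Clearly $[E]^{1/2}$ is subadditive in $E$. By duality, (\ref{basic}) will follow from $[\Gamma]\lesssim N^{-2}$. For (\ref{key}) we normalize $\|u_j\|_{Z_{s,1/2}}=1$, and we take $f_j=|\hat u_j|$ and $L_0^{1/2}\|f_0\|_{L^2}=1$. We then have to show
\begin{equation}\label{goal}
\int_\Gamma\prod_{j=0}^3f_j(\zeta_j)\lesssim N^{2\sigma-1}W^\sigma,
\end{equation}
and for $j=1,2,3$, $\omega'\in\W$ and $K>0$ we know that
\begin{equation}\label{input}
L_j^{\frac12}\|f_j\|_{L^2}\lesssim N_j^\sigma,\qquad L_j^{\frac12}\|f_j\|_{L^2(\{\omega'\le K\})}\le K^\sigma.
\end{equation}

Given $E$, let $L_iL_j\mu_{ij}$ be the supremum of the measures of those sections of $E$ in which the two variables other than $\zeta_i,\zeta_j$ are fixed. Let $\{i,j,k\}=\{1,2,3\}$. Cauchy--Schwarz, applied to $f_0f_i$ and $f_jf_k$ as in \cite{T01,COS24}, gives
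\begin{equation}\label{cs}
[E]\le\mu_{0i}\,\mu_{jk}.
\end{equation}
By Lemma \ref{l22}, and since $B(N_k,L_k)$ has measure $O(NL_k)$,
\begin{equation}\label{mjk}
\mu_{jk}\lesssim\frac1D\quad\mbox{if }|\xi_j-\xi_k|\ge D\mbox{ on }E,\qquad\mbox{and always}\quad\mu_{jk}\lesssim\frac N{L_j}.
\end{equation}
For the other factor we introduce the function $H_i=L_i+\ell+N_0|q'(\xi_0)+2\xi_i|$ on $\Gamma$. We claim that
\begin{equation}\label{m0i}
\mu_{0i}\lesssim\frac WH\qquad\mbox{if }H_i\ge H\mbox{ on }E.
\end{equation}
If $L_i\ge H/3$, we bound the measure of a section by $|S|\lesssim N_0\ell$. If $\ell\ge H/3$, we bound it by $CN_0L_i$, using $|\xi_0|\le2N_0$ and $|\lambda_i|\le2L_i$. Otherwise $|q'(\xi_0)+2\xi_i|\ge H/(3N_0)$ on $E$, and Lemma \ref{l22} applies. In each case the measure is $O(N_0\ell L_i/H)$, so (\ref{m0i}) follows from (\ref{shape}).

\medskip
3. {\em The case $N_0\le N/100$.} Here $|\xi_0|\le N/50$, while the largest of $|\xi_1|,|\xi_2|,|\xi_3|$ is at least $N/2$. So the second largest is at least $N/5$. Since $d$ is odd, the diameter of $\{\xi_1,\xi_2,\xi_3\}$ is at least $N/5$, too. After splitting $\Gamma$ into six parts and relabelling, we may assume that $\xi_1,\xi_2$ is the closest pair and that $|\xi_1|\ge|\xi_2|$. Then
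\begin{equation}\label{sep}
|\xi_1|\ge N/5,\qquad|\xi_1-\xi_3|\ge N/10,\qquad|\xi_2-\xi_3|\ge N/10.
\end{equation}
We first observe that
\begin{equation}\label{h1}
NW+N_0^2+|\tau_0+2\xi_1\xi_0|\lesssim H_1.
\end{equation}
For the types (a) and (b) we have $|q'(\xi_0)|\le N/25$, hence $H_1\gtrsim\ell+NN_0$, and (\ref{h1}) follows from $|\tau_0|\lesssim\ell+N_0^2$. For type (c) it follows from $N_0^2\lesssim\ell$ and
\[NW\lesssim W|c|+N_0|2\xi_1-c|,\qquad|\tau_0+2\xi_1\xi_0|\le|\tau_0+c\xi_0|+|\xi_0||2\xi_1-c|.\]

Put $D=|\xi_1-\xi_2|$. For $K\in2^{\bf Z}$ let $E_K$ be the region where
\[NK\le H_1+H_2+D^2<2NK.\]
By (\ref{h1}) only $K\gtrsim W$ occurs. We claim that
\begin{equation}\label{ek}
[E_K]\lesssim\frac W{N^2K}.
\end{equation}
Let $\eta>0$ be a small absolute constant. On the part of $E_K$ where $H_1\ge\eta^2NK$, we get $\mu_{01}\mu_{23}\lesssim\frac W{NK}\cdot\frac1N$ from (\ref{m0i}), (\ref{mjk}) and (\ref{sep}). Where $H_2\ge\eta^2NK$, the same bound holds for $\mu_{02}\mu_{13}$.

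On the remaining part we have $D^2\sim NK$ and $H_1+H_2\lesssim\eta^2D^2$. As $D\lesssim N$, (\ref{h1}) yields
\[|\xi_0|\lesssim\eta D,\qquad|\lambda_1|+|\lambda_2|+|\tau_0|\lesssim\eta ND.\]
On the other hand $|\sum_{j=1}^3\e_j\xi_j^2|\gtrsim ND$. This is obvious if the three signs agree. If $\e_i=\e_j=-\e_k$, it follows from
\[\xi_i^2+\xi_j^2-\xi_k^2=\xi_0^2-2(\xi_i-\xi_k)(\xi_j-\xi_k),\]
since both differences are at least $D$ in modulus and one of them is at least $N/10$. For small $\eta$ the identity (\ref{res}) now forces $L_3\gtrsim ND$. Since $H_3\ge L_3$, we obtain
\[\mu_{03}\mu_{12}\lesssim\frac W{N\sqrt{NK}}\cdot\frac1{\sqrt{NK}}\]
on this part. By (\ref{cs}) this proves (\ref{ek}). Summation in $K$ gives $[\Gamma]\lesssim N^{-2}$.

Next we show that
\begin{equation}\label{loc}
\int_{E_K}\prod_{j=0}^3f_j(\zeta_j)\lesssim[E_K]^{\frac12}N^{2\sigma}K^\sigma.
\end{equation}
For $K\ge\eta^2N$ this is immediate from the first part of (\ref{input}). So let $K<\eta^2N$, which implies $D\lesssim\eta N$. We have
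\[-\e_1\e_3\zeta_3=\zeta_1+\e_1\e_2\zeta_2-\e_1\zeta_0,\]
and by (\ref{h1}) the quantities $|\lambda_1|$, $|\lambda_2|$, $D^2$, $\xi_0^2$ and $|\tau_0+2\xi_1\xi_0|$ are all $O(NK)$ on $E_K$.

Suppose that $\e_1=\e_2$. Then $|\xi_3|\ge2|\xi_1|-D-|\xi_0|\gtrsim N$, and (\ref{id1}) gives $|\tau_3\pm\xi_3^2/2|\lesssim NK$ with the sign $\pm=-\e_1\e_3$. Thus $\omega^\pm(\zeta_3)\lesssim K$ on $E_K$, and (\ref{loc}) follows from (\ref{input}).

Suppose that $\e_1=-\e_2$. We partition the $\xi_1$-axis into intervals $J$ of length $\sqrt{NK}$. For each $J$ which meets $\{|\xi_1|\ge N/5\}$ we choose $c=c(J)$ such that $c/2$ lies in this intersection. On $E_K\cap\{\xi_1\in J\}$ the frequency $\xi_2$ lies in a concentric interval $J^*$ of length $C\sqrt{NK}$, and (\ref{id2}) gives $\xi_3^2+|\tau_3+c\xi_3|\lesssim NK$. Thus $\omega_c(\zeta_3)\lesssim K$ there. By (\ref{input}), the left hand side of (\ref{loc}) is
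\[\lesssim[E_K]^{\frac12}K^\sigma(L_1L_2)^{\frac12}\sum_J\|f_1\|_{L^2(J\times\R)}\|f_2\|_{L^2(J^*\times\R)}.\]
The $J^*$ have bounded overlap, so Cauchy--Schwarz in $J$ gives (\ref{loc}).

Since $\sigma<\frac12$, the estimates (\ref{ek}) and (\ref{loc}) add up to
\[N^{2\sigma-1}\sum_{K\gtrsim W}W^{\frac12}K^{\sigma-\frac12}\lesssim N^{2\sigma-1}W^\sigma,\]
which is (\ref{goal}).

\medskip
4. {\em The case $N_0>N/100$.} With $N_*=\min(N_1,N_2,N_3)$ we shall prove
\begin{equation}\label{high}
[\Gamma]\lesssim N^{-2}\min(1,W/N_*).
\end{equation}
This implies (\ref{basic}). Since $\min(1,x)^{1/2}\le x^\sigma$, it also implies (\ref{goal}), by the first part of (\ref{input}). Note that any bound $O(W/N^3)$ is sufficient for (\ref{high}).

For type (c) and small $\kappa$ we have $|c|\ge5N$ and $|\tau_0|\ge20N^2$. The first inequality gives $H_i\gtrsim N^2$ for all $i$. By (\ref{res}), the second one gives $L_j\gtrsim N^2$ for some $j\ge1$. Hence $[\Gamma]\le\mu_{0i}\mu_{jk}\lesssim W/N^3$.

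For the types (a) and (b) we write $q(\xi)=-\xi^2/\rho$, where $\rho\in\{1,\pm2\}$, and put
\[a_0=-\rho,\quad v_0=\xi_0/\rho,\qquad a_j=\e_j,\quad v_j=\xi_j\quad(j=1,2,3).\]
Then $\sum a_jv_j=0$, $\max|v_j|\sim N$ and $H_i\gtrsim N|v_i-v_0|$. The sum $\sum a_j=d-\rho$ does not vanish, because $d$ is odd and $d\ne1$. We split $\Gamma$ into finitely many regions $E$ according to the alternatives of Lemma \ref{l23}.

In case i) we have $[E]\le\mu_{0i}\mu_{jk}\lesssim\frac W{N^2}\cdot\frac1N$.

In case ii) we rewrite (\ref{res}) as
\[\sum_{j=0}^3a_jv_j^2=\sum_{j=1}^3\e_j\lambda_j-(\tau_0-q(\xi_0)).\]
So one of $\ell,L_1,L_2,L_3$ is $\gtrsim N^2$. We estimate the inverse Fourier transform of the corresponding $f_j$ in $L^2$, and the other three in $L^6$ by (\ref{str}). This gives $[E]\lesssim\ell/(L_0N^2)\sim W/N^3$.

In case iii) three of the $a_j$ add up to zero. Hence $S$ is of type (b), and after relabelling we have $k=3$ and $\e_1=\e_2=\rho/2$. Estimating the three factors of $G$ in $L^6$, we find $[E]\lesssim1/L_0\sim N^{-2}$. This suffices if $N_3\le W$. If $N_3>W$, then
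\[|v_1+v_2-2v_0|=|\xi_3|\sim N_3.\]
After one more splitting and by symmetry we may assume $|v_1-v_0|\gtrsim N_3$. Since $|\xi_2-\xi_3|\gtrsim N$, we obtain $[E]\le\mu_{01}\mu_{23}\lesssim\frac W{NN_3}\cdot\frac1N$. This completes the proof of (\ref{high}).
\eop

\section{Estimates on quadratic and cubic nonlinearities}

\begin{theorem}\label{t41}
Let $-\frac12<s<0$. There exist $b>\frac12$ and $\delta>0$ with the following property. Let $m\in\{2,3\}$ and $d\notin\{0,1\}$, and let $u_j$ have frequency $N_j$, where $N_1=\max_jN_j$. Then
\begin{align}
\Big\|\prod_{j=1}^m\tilde u_j\Big\|_{Z_{s,b-1}}&\lesssim N_1^{-\delta}\prod_{j=1}^m\|u_j\|_{Z_{s,b}},\label{zz}\\
\Big\|\prod_{j=1}^m\tilde u_j\Big\|_{X_{0,b-1}}&\lesssim N_1^{-\delta}\|u_1\|_{X_{0,b}}\prod_{j=2}^m\|u_j\|_{X_{s,b}}.\label{tame}
\end{align}
\end{theorem}

Proof: Put $\sigma=-s$ and $G=\prod\tilde u_j$, and choose $b$ with $0<8(b-\frac12)<\frac12-\sigma$. By (\ref{str}) we have $\|G\|_{L^2}\lesssim N_1^{3/2}\prod\|u_j\|_{X_{s,b}}$. This disposes of the region $\jb{\lambda}\ge N_1^8$, where $\jb{\lambda}^{b-1}\le N_1^{-2}$. The rest of the support of $\hat G$ meets $O(\log^2(2N_1))$ blocks $B(N_0,L_0)$. All of them satisfy $N_0\lesssim N_1$ and $L_0^{b-1/2}\le N_1^{8(b-1/2)}$. We also split $\hat u_j$ according to the blocks $B(N_j,L_j)$. The sums over $L_1,\dots,L_m$ will converge because $b>\frac12$.

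Let $m=3$. Then (\ref{tame}) follows from (\ref{basic}), since $N_1^{-1}(N_2N_3)^\sigma\le N_1^{2\sigma-1}$. For (\ref{zz}) fix $\omega\in\W$. On the part of $B(N_0,L_0)$ where $\omega\ge N_0$, we use (\ref{key}) with the weight $\jb{\xi}$ and $W=N_0$. The remainder is divided into the sets $\{W\le\omega<2W\}$ with dyadic $W<N_0$, and to these we apply (\ref{key}) with the weight $\omega$. Each time $\omega^s$ cancels the factor $W^\sigma$. The resulting constant is
\[O\big(N_1^{2\sigma-1+8(b-\frac12)}\log^3(2N_1)\big)=O(N_1^{-\delta}).\]

Let $m=2$, so that $\e_1=\e_2$. Since $X_{0,b-1}\subset Z_{s,b-1}$ and $(N_1N_2)^{\sigma-1/2}\le N_1^{\sigma-1/2}$, both claims follow from the block estimate
\[\|\hat G\|_{L^2(B(N_0,L_0))}\lesssim(N_1N_2)^{-\frac12}(L_0L_1L_2)^{\frac12}\|u_1\|_{L^2}\|u_2\|_{L^2}.\]
If $N_2=1$ and $N_1\ge8$, this is a consequence of Lemma \ref{l22} and Cauchy--Schwarz. In all other cases $\max L_j\gtrsim N_1N_2$, because
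\[|\lambda_0-\e_1(\lambda_1+\lambda_2)|=|(\xi_1+\xi_2)^2-\e_1(\xi_1^2+\xi_2^2)|\ge2|\xi_1\xi_2|.\]
We then dualize, estimate the function with the largest $L_j$ in $L^2$, and apply (\ref{str}) with $p=4$ to the other two.
\eop

Proof of Theorem \ref{t1}: Let $\M(u_1,\dots,u_m)=\prod\tilde u_j$ belong to one of the monomials of $F$. By (\ref{zz}), its expansion into dyadic frequency pieces converges absolutely in $Z_{s,b-1}$ whenever all $u_j\in Z_{s,b}$. This defines $\M$ on $Z_{s,b}$ and proves i). On an open time interval, $\M$ depends only on the restrictions of the $u_j$ to this interval.

For $0<T\le1$ choose a dyadic $K\sim T^{-1/12}$ and put
\[\M_T(u_1,\dots,u_m)=\M(u_1,\dots,u_m)-(1-\chi_{[-T,T]}(t))\,\M(P_Ku_1,\dots,P_Ku_m).\]
Then $\M_T=\M$ on $(-T,T)$. The pieces with $\max N_j\ge K$ are not changed, and by Theorem \ref{t41} their sum carries a factor $K^{-\delta/2}$. For the others, Bernstein's inequality gives
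\[\|\chi_{[-T,T]}\M(P_Ku_1,\dots,P_Ku_m)\|_{L^2_{xt}}\lesssim T^{\frac12}K^3\prod\|u_j\|_{L^\infty_tH^s_x}.\]
Hence there is $\theta>0$ such that
\begin{align}
\|\M_T(u_1,\dots,u_m)\|_{Z_{s,b-1}}&\lesssim T^\theta\prod\|u_j\|_{Z_{s,b}},\label{mt}\\
\|\M_T(u,\dots,u)\|_{X_{0,b-1}}&\lesssim T^\theta\|u\|_{X_{0,b}}\|u\|_{Z_{s,b}}^{m-1}.\label{mt0}
\end{align}
Let $F_T$ arise from $F$ by replacing each $\M$ by $\M_T$. By Lemma \ref{l21} and (\ref{mt}), the map
\[u\mapsto\psi e^{it\partial_x^2}u_0+\psi\D F_T(u)\]
is a contraction on the ball of radius $CR$ in $Z_{s,b}$, if $T=T(R)$ is small. Its fixed point solves (\ref{nls}) on $[-T,T]$. The map is polynomial in $(u_0,u)$, so the fixed point is an analytic and Lipschitz continuous function of $u_0$. If $u_0\in L^2$, the Picard iterates stay bounded in $X_{0,b}$ by (\ref{mt0}). Then $u\in X_{0,b}$, and the remark after Lemma \ref{l21} completes iii).

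Finally, let $u,v\in Z_{s,b}([-T,T])$ be two solutions with the same data and with norms at most $R'$. Lemma \ref{l21} and (\ref{mt}), applied to extensions of $u$, $v$ and $u-v$, give for $T'\le T$
\[\|u-v\|_{Z_{s,b}([-T',T'])}\lesssim(T')^\theta(1+R')^2\|u-v\|_{Z_{s,b}([-T',T'])}.\]
So $u=v$ near $t=0$. The norms are invariant under time translations, and by repeating the argument we get $u=v$ on $[-T,T]$.
\eop

The following example shows that no choice of $b$ makes the additional weights dispensable.

\begin{example}\label{ex41}
Let $m=3$ and $d\ne1$. If $s<-\frac9{20}$ and $b-b'\le1$, the estimate
\[\|\tilde u_1\tilde u_2\tilde u_3\|_{X_{s,b'}}\lesssim\prod_{j=1}^3\|u_j\|_{X_{s,b}}\]
is false.
\end{example}

Proof: Assume that it holds, and put $G=\tilde u_1\tilde u_2\tilde u_3$. We may suppose $\e_1=\e_2$. With the sets from (\ref{plate}) let $\hat u_1=\hat u_2=\chi_A$, and let $\hat u_3$ be the characteristic function of $-\e_1\e_3\Pi$, on which $|\lambda|\sim n^2$. Then $\int_{A_0}\hat G\gtrsim n$, whence $1\le3s+2b+\frac54$.

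Next let each $\hat u_j$ be the characteristic function of $\{|\xi-n|\le n/100,\,|\lambda|\le1\}$. Then $\hat G$ has integral $\sim n^3$. Since $d^2-d\ge2$, it is supported where $|\xi|\sim n$ and $|\lambda|\sim n^2$. So $\|\hat G\|_{L^2}\gtrsim n^{3/2}$, and the estimate gives $b'\le s$. Together we obtain $-\frac14\le3s+2b\le5s+2$, that is $s\ge-\frac9{20}$.
\eop

\section{Quartic nonlinearities and the endpoints}

In this section the time interval is $I=[0,1)$, and we suppress the factor $\chi_I$ in the norms of $U^2$ and $V^2$.

\begin{lemma}\label{l51}
Let $2\le m\le4$ and $d\ne1$. Let $u_j$ have frequency $N_j$, put $N=\max_{1\le j\le m}N_j$, and let $\Lambda=\int_I\int\overline{v}\,\tilde u_1\cdots\tilde u_m\,dx\,dt$. Then:
\begin{itemize}
\item[i)] $|\Lambda|\lesssim N^{-\frac12}\|v\|_{U^2}\prod\|u_j\|_{U^2}$.
\item[ii)] If $m=3$, then $|\Lambda|\lesssim N^{-1}\|v\|_{U^2}\prod\|u_j\|_{U^2}$.
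\item[iii)] If $m=4$, $d\ne0$ and $v$ has frequency $N_0$, then $|\Lambda|\lesssim N_0^{\frac12}N^{-1}\|v\|_{V^2}\prod\|u_j\|_{U^2}$.
\end{itemize}
In i) and ii) all norms may be replaced by $V^2$-norms at the cost of a factor $\log^4(2N)$.
\end{lemma}

Proof: For bounded $N$ it suffices to estimate all factors in $L^{m+1}_{xt}$. Let $N$ be large, and let $\eta>0$ be a sufficiently small constant. Only frequencies $|\xi|\le8N$ contribute. After splitting each function into $O(1)$ pieces, we may therefore assume that its frequency support lies in an interval of length $\eta N$. If $\Lambda\ne0$, there are points $\xi_0,\xi_1,\dots,\xi_m$ in the frequency supports of $v,u_1,\dots,u_m$ with $\xi_0=\sum\e_j\xi_j$. Put $\Omega=\sum\e_j\xi_j^2-\xi_0^2$.

We have two tools from Lemma \ref{l24}. If $|\xi_i-\xi_j|\gtrsim N$, the product of the corresponding functions gains $N^{-1/2}$ in $L^2_{xt}$; we call such a pair transversal. If $|\Omega|\gtrsim N^2$, then for a suitable $L\sim N^2$ the integral vanishes when $1-Q_L$ is applied to all factors. In that case $\Lambda$ is a sum of terms in each of which one factor carries $Q_L$ and gains $N^{-1}$ in $L^2_{xt}$.

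i) Since $d\ne1$, there is a transversal pair among $\xi_0,\dots,\xi_m$. The product of the other $m-1\le3$ factors is bounded in $L^2(I\times\R)$.

ii) By Lemma \ref{l23}, either there are two disjoint transversal pairs, or $|\Omega|\gtrsim N^2$. In the latter case we estimate the three remaining factors in $L^6_{xt}$. The statement about $V^2$-norms in i) and ii) follows from Lemma \ref{l24}, iv).

iii) Suppose first that $|\Omega|\gtrsim N^2$. If $Q_L$ falls on some $u_j$, we use $\|v\|_{L^\infty_{xt}}\lesssim N_0^{1/2}\|v\|_{V^2}$ and take the other three factors in $L^6_{xt}$. If it falls on $v$, we use $\|Q_Lv\|_{L^2_tL^\infty_x}\lesssim N_0^{1/2}N^{-1}\|v\|_{V^2}$, with one $u_j$ in $L^\infty_tL^2_x$ and three in $L^6_{xt}$.

Now let $|\Omega|\ll N^2$, and put $R=\max_{j\ge1}|\xi_j|\sim N$. If $|\xi_0|\le\gamma R$, we apply Lemma \ref{l23} to $\xi_1,\dots,\xi_4$, which is possible since $d\ne0$. Its second alternative would give $|\Omega|\ge(\gamma-\gamma^2)R^2$. So the $u_j$ form two transversal pairs, and we take $v$ in $L^\infty_{xt}$. If $|\xi_0|>\gamma R$, then $N_0\sim N$. Since
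\[\Omega=(d-d^2)\xi_1^2+O\big(N\max_{j\ge1}|\xi_j-\xi_1|\big),\]
two of the $u_j$ are transversal. The other three functions are taken in $L^6_{xt}$.
\eop

\begin{theorem}\label{t51}
Let $\deg F\ge3$ and $-\frac14\le s(F)\le s<0$. Then (\ref{nls}) is locally wellposed in $H^s$.
\end{theorem}

Proof: Let $p=\deg F\in\{3,4\}$ and $s_c=\frac12-\frac2{p-1}$, so that $s_c\le s(F)$. For $\mu\le1$ the substitution $u^\mu(t,x)=\mu^{2/(p-1)}u(\mu^2t,\mu x)$ does not increase the moduli of the coefficients of $F$. Moreover
\[\|u^\mu(0)\|_{H^s}^2=C\mu^{2(s-s_c)}\int(\mu^{-2}+\xi^2)^s|{\cal F}_xu_0|^2\,d\xi\longrightarrow0\qquad(\mu\to0).\]
So it is enough to treat small data on $I$. We shall solve the Duhamel equation by the contraction principle, which gives analytic dependence on the data. We also check that $u\in V^2$ if $u_0\in L^2$. By the remark after Lemma \ref{l21}, smooth data then have smooth solutions on $I$.

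\medskip
1. Let $s(F)=-\frac16$. With $u_N=(P_{2N}-P_N)u$ put $\|u\|_{Y_r}^2=\sum_NN^{2r}\|u_N\|_{U^2}^2$. We claim that for $r\in\{s,0\}$ and for each monomial of $F$
\begin{equation}\label{yy}
\Big\|\D\prod_{j=1}^m\tilde u_j\Big\|_{Y_r}\lesssim\sum_{i=1}^m\|u_i\|_{Y_r}\prod_{j\ne i}\|u_j\|_{Y_s}.
\end{equation}
We use Lemma \ref{l24}, ii), and may assume that $N_1=N$ is the largest input frequency. For $m=4$, part iii) of Lemma \ref{l51} gives the coefficient
\[N_0^{r+\frac12}N^{-1-r}(N_2N_3N_4)^{-s}.\]
Its sum over $N_2,N_3,N_4\le N$ is $\lesssim(N_0/N)^{r+1/2}N^{-1/2-3s}\lesssim(N_0/N)^{1/3}$. Since $N_0\lesssim N$, Schur's test gives (\ref{yy}). For $m=2,3$, parts i) and ii) give the coefficient $N^{\frac m6-\frac{m-1}2}\log^4(2N)$, which is summable over all frequencies.

Now (\ref{yy}) with $r=s$ gives a contraction on a small ball of $Y_s$. With $r=0$ it shows that $u\in Y_0\subset V^2$ if $u_0\in L^2$.

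\medskip
2. Let $s_0=s(F)\in\{-\frac14,-\frac18\}$. We write $u=z+w$ with $z=e^{it\partial_x^2}u_0$, and solve $w=\D F(z+w)$ in $V^2$. Consider a product of degree $m$ in which $k$ factors are free solutions with data in $H^{s_0}$, and the others lie in $V^2$. We have to bound its Duhamel integral in $V^2$, and so we test it against $v\in U^2$.

After a dyadic decomposition of the factors, the free ones cost at most $N^{k|s_0|}$. For $s_0=-\frac18$ and $k\le3$, part i) of Lemma \ref{l51} leaves a negative power of $N$. For $s_0=-\frac14$ there are no quartic terms. A negative power of $N$ is then left by part ii) if $m=3$, and by part i) if $m=2$ and $k\le1$.

In the remaining cases $k=m$ and $|s_0|=\frac1{2m}$. All dyadic pieces belong to $U^2$, so part i) applies without logarithms. Let $c_{j,M}$ be the $H^{s_0}$-norm of the part of the $j$th datum with frequency $M$. Since $m\ge2$, the inequalities of H\"older and Young give the bound
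\[\sum_N\prod_{j=1}^m\sum_{M\le N}(M/N)^{\frac1{2m}}c_{j,M}\lesssim\prod_{j=1}^m\Big(\sum_Mc_{j,M}^2\Big)^{\frac12}.\]
Thus $w\in V^2\cap C(I,L^2)$ is an analytic function of small $u_0\in H^{s_0}$. This proves the claim for all $s_0\le s<0$. If $u_0\in L^2$, then $u=z+w\in V^2$.
\eop

Proof of Theorem \ref{t3}: We use the homogeneous decomposition $N\le|\xi|<2N$, $N\in2^{\bf Z}$. Then the proof of Lemma \ref{l51}, iii), works for every $N$ and on every interval $[0,T)$, with a constant independent of $T$. Hence so does (\ref{yy}) for $m=4$ and $r=s=-\frac16$. For small data we obtain solutions on all intervals $[0,T)$ with a uniform bound, and they extend each other. In particular, the quadratic variations of $N^{-1/6}e^{-it\partial_x^2}u_N(t)$ on $[0,\infty)$ are square summable in $N$. A function of finite quadratic variation has a limit at infinity, so $e^{-it\partial_x^2}u(t)$ converges in $\dot H^{-1/6}$. Negative times are treated by passing to $\ub(-t)$.
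\eop

We turn to the negative results. Fix $\varphi\ne0$ with ${\cal F}_x\varphi\in C_0^\infty$, let $y=e^{it\partial_x^2}\varphi$, and consider the free solutions
\[z(t,x)=A\,e^{i(nx-n^2t)}y(t,x-2nt),\qquad\|z(t)\|_{H^s}\sim An^s.\]
The transfer from high to low frequencies in $|z|^4$ was observed in \cite[Example 5.3]{G00}. We show that it persists for the full solution.

\begin{prop}\label{p51}
If $s(F)=-\frac18$, norm inflation occurs in $H^s$ for every $s<-\frac18$.
\end{prop}

Proof: Let $A=Rn^{1/8}$, where $R\ge1$ is fixed and $n\to\infty$. Then $\|z(t)\|_{H^s}\to0$. Let $\nu\ne0$ be the coefficient of $|u|^4$ in $F$, and put $w=\nu\D|z|^4$. The function $g={\cal F}_x|y|^4$ is smooth, has bounded support in $\xi$, and satisfies $g(t,0)\gtrsim1$ on $I$. We have
\[{\cal F}_xw(t,\xi)=\nu A^4e^{-it\xi^2}\int_0^te^{-2int'\xi}e^{it'\xi^2}g(t',\xi)\,dt'.\]
The integral is $O(\jb{n\xi}^{-1})$ by an integration by parts. Its modulus is $\gtrsim t$ for $|\xi|\ll1/n$. Together with Lemma \ref{l51}, i), this gives
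\[\|w\|_{V^2}\lesssim R^4,\qquad\|w\|_{L^\infty_{xt}}\lesssim R^4n^{-\frac12}\log n,\qquad\|w(t)\|_{H^s}\gtrsim R^4t.\]
We look for a solution $u=z+w+h$, that is
\[h=\D\big(F(z+w+h)-\nu|z|^4\big),\qquad\|h\|_{V^2}\le1.\]
The terms on the right are estimated in $V^2$ by duality.
\begin{itemize}
\item Terms with one, two or three factors $z$ or $\overline z$ involve only $N\gtrsim n$ in Lemma \ref{l51}, i). They are $O_R(n^{\frac38-\frac12}\log^Cn)$.
\item Terms with four such factors have $d\notin\{0,1\}$. Before the restriction to $I$, their Fourier transforms are supported in $|\lambda|\sim n^2$. By Lemma \ref{l24}, iii), they are $O(n^{-1}\|z\|^4_{L^8(\R^2)})=O_R(n^{-1/2})$.
\item Terms without $z$ which contain $w$ are $O_R(\|w\|_{L^\infty_{xt}})$ by H\"older's inequality.
\item The remaining term $\D F(h)$ is $O(\|h\|_{V^2}^2)$.
\end{itemize}
The corresponding bounds hold for differences. For large $n$ we therefore find a fixed point $h$, and $\|h\|_{V^2}\to0$. The solution $u\in V^2$ has the datum $z(0)$, so it is smooth on $I$. It satisfies $\|u(t)\|_{H^s}\ge cR^4t-o(1)$. It remains to choose $t$ small, then $R$ large, and finally $n$ large.
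\eop

The last example is the familiar Galilean obstruction, cf. \cite{KPV01,CCT03}. We only have to check that the other monomials do not remove it.

\begin{example}\label{ex51}
If $\deg F\le4$ and $F$ contains $|u|^2u$, then (\ref{nls}) is not locally wellposed in $H^s$ for any $s<0$.
\end{example}

Proof: Take $A=1$, and let $u^{(3)}$ be the coefficient of $\alpha^3$ in the expansion of the solution with datum $\alpha z(0)$, $\alpha\in\R$. Analyticity at the origin would give $\|u^{(3)}(t)\|_{H^s}\lesssim n^{3s}$ for small $t$. Let $\nu\ne0$ be the coefficient of $|u|^2u$. By Lemma \ref{l51}, i), the contributions of the other cubic terms and of the iterated quadratic terms tend to zero in $L^2$ as $n\to\infty$. Hence
\[u^{(3)}(t,x)=\nu e^{i(nx-n^2t)}\D(|y|^2y)(t,x-2nt)+o_{L^2}(1).\]
The main term has frequencies $n+O(1)$. Its $L^2$-norm does not depend on $n$ and is positive for small $t>0$. Restricting to these frequencies, we get $n^s\lesssim n^{3s}$, which is false.
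\eop

Proof of Theorem \ref{t2}: The condition is sufficient by Theorem \ref{t1} if $s(F)=-\frac12$, and by Theorem \ref{t51} otherwise. Suppose that it fails. If $\deg F\ge5$ or $s(F)\le-\frac16$, norm inflation occurs by (\ref{kish}). If $s(F)=-\frac18$, it occurs by Proposition \ref{p51}. In the only remaining case we have $\deg F\le4$ and $F$ contains $|u|^2u$, so that Example \ref{ex51} applies.
\eop

\end{document}
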